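\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\csy}{\mathrm{csy}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\eps}{\varepsilon}

\title{Near Coverings and Cosystolic Expansion -- two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinur and Meshulam proved that a simplicial complex is cover-stable exactly when
it is a cosystolic expander with non-abelian coefficients. We obtain their
theorem, with the same constants, by reading both quantities off one random
experiment. We also give a direct proof for their example, the spherical
building $A_3(\FF_q)$. It uses five triangles and a plurality vote, and it
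improves their expansion bound from $1/9$ to $3/17$.
\end{abstract}

\section{Introduction}

Being a covering map is a local condition, so it can be tested by sampling.
Dinur and Meshulam \cite{DM} asked when such a test is sound, and answered the
question in terms of high dimensional expansion. The purpose of this note is to
simplify the proofs of their answer and of their example.

\paragraph{Covers and near covers.}
Place a copy of a finite set $S$ above each vertex of a complex $X$, and a
perfect matching above each edge. Start above a corner of a triangle and follow
the matchings once around it. If every such walk closes up, the matchings define
a cover of $X$. The complex is \emph{cover-stable} if, whenever most of the
walks close up, a cover can be obtained by changing few matchings.

\paragraph{Cocycles and expansion.}
Suppose that the matchings come from a group $G$ of permutations of $S$. They
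then form a $G$-valued $1$-cochain, and the walk around a triangle carries
$s\in S$ to $gs$, where $g$ is the product of the three edge labels.
Cover-stability is concerned with the probability that $gs\ne s$. Cosystolic
expansion, a notion going back to \cite{LM,Gromov}, is concerned with the
probability that $g\neq 1$. Comparing these two events gives the following.

\begin{theorem}[Main, informal; Dinur and Meshulam]
Cover-stability and cosystolic expansion agree up to a factor that depends only
on the action of $G$ on $S$.
\end{theorem}

The precise statement is Theorem~\ref{t:main}. The example is the following.

\begin{theorem}[Informal; see Theorem~\ref{t:sph}]
The buildings $A_3(\FF_q)$ are cover-stable, uniformly in $q$.
\end{theorem}

\subsection*{Earlier work}

\paragraph{The equivalence.}
The proof in \cite{DM} expands the deficiency of a near cover as a weighted sum
over links. It transforms this sum through a chain of five equalities, and then
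estimates it separately from above and from below, each time using a product
formula for the link weights. We sample an \emph{ordered} top face instead.
This produces all the weights at once, so that the product formula and the three
computations are not needed.

The original proof is already elementary, and our gain here lies in removing its
calculations. The underlying observation, that lifts of a triangle correspond to
fixed points, is due to Dinur and Meshulam. The view of the defect as the
probability that a lifted walk stays open is taken from Chapman and Lubotzky
\cite{CL1}, who use it as a definition. They prove an exact equivalence for
different distances (edit distance and normalized Hamming distance), which is a
different statement from Theorem~\ref{t:main}.

\paragraph{The building.}
The bound $1/9$ is deduced in \cite{DM} from a general estimate for geometric
lattices. That route uses random orderings of the atoms, a contractible complex
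of up to nine triangles for each edge, a lemma on simply connected complexes,
and a count of how often each triangle is used. We bypass the general estimate,
and do not reprove it. Only the edges joining a point to a plane are treated
geometrically, and a vote takes care of the rest.

Averaging over a random base point is Gromov's method \cite{Gromov}, developed
in \cite{LMM,KM} and carried over to non-abelian coefficients in
\cite{DM,DD2,CL2}. The idea of treating some types of vertices first, and then
extending by a best choice in each link, comes from the color restriction method
of Dikstein and Dinur \cite{DD1}. No result of these papers is used in the
proofs below.

\section{Formal definitions and statements of results}

Subsections \ref{s:prelim}--\ref{s:corr} set up the notions of \cite{DM}.
The results are stated in Subsections \ref{s:res} and \ref{s:ex}.

\subsection{Preliminary definitions}\label{s:prelim}

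Throughout, $X$ is a finite pure simplicial complex of dimension at least $2$,
and $X(k)$ is its set of $k$-simplices. A \emph{random ordered top face} is a
uniformly chosen maximal simplex with its vertices listed in a uniformly random
order. The \emph{weight} $c_X(\sigma)$ of $\sigma\in X(k)$ is the probability
that the first $k+1$ vertices of this list form $\sigma$. The link
$\lk(X,u)=\{\sigma: u\notin\sigma,\ \sigma\cup\{u\}\in X\}$ of a vertex $u$ is
pure, and is weighted by the same rule.

Let $f:Y\to X$ be a simplicial map that is onto on vertices. For
$\tilde u\in f^{-1}(u)$, let $D(\tilde u)$ be the set of edges of $\lk(X,u)$
that do not belong to $f(\lk(Y,\tilde u))$. The \emph{deficiency} is
\begin{equation}\label{e:def}
m(Y)=\sum_{u\in X(0)}\frac{c_X(u)}{|f^{-1}(u)|}
\sum_{\tilde u\in f^{-1}(u)}\ \sum_{e\in D(\tilde u)}c_{\lk(X,u)}(e).
\end{equation}

\subsection{Near covers}

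Let a nontrivial group $G$ act faithfully on a finite set $S$. A \emph{near
cover} is a complex $Y$ on the vertices $[u,s]\in X(0)\times S$ with two
properties. First, the projection $f([u,s])=u$ is simplicial. Second, the edges
of $Y$ consist of one matching
\[
\big\{\{[u,g_{uv}s],[v,s]\}: s\in S\big\},\qquad g_{uv}\in G,
\]
above each edge $uv$ of $X$. A triangle of $X$ need not have any lift.

Let $M$ be the set of near covers, and let $M_0$ consist of those with $m(Y)=0$.
The distance $\dist(Y,Y')$ is the total weight of the edges of $X$ above which
the matchings of $Y$ and $Y'$ differ. The \emph{cover-stability} of $X$ is
\[
c(X;G,S)=\min_{Y\in M\setminus M_0}\frac{m(Y)}{\dist(Y,M_0)},
\]
where a ratio with denominator $0$ counts as $\infty$.

\subsection{Cosystolic $1$-expansion}

For any group $G$, a \emph{cochain} $\phi\in C^1(X;G)$ labels the ordered edges
of $X$ by elements of $G$, with $\phi(v,u)=\phi(u,v)^{-1}$. Put
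\[
d_1\phi(u,v,w)=\phi(u,v)\phi(v,w)\phi(w,u).
\]
A triangle is \emph{satisfied} if this product is $1$, a condition that does not
depend on the order of its vertices. Let $\|d_1\phi\|$ be the total weight of
the unsatisfied triangles. The \emph{cocycles} $Z^1(X;G)$ are the cochains with
$\|d_1\phi\|=0$. The distance between two cochains is the total weight of the
edges on which they differ, and $\|\phi\|_{\csy}$ is the distance from $\phi$ to
the nearest cocycle. The \emph{cosystolic expansion} of $X$ is
\[
h_1(X;G)=\min_{\phi\notin Z^1(X;G)}\frac{\|d_1\phi\|}{\|\phi\|_{\csy}}.
\]

\subsection{Correspondence of cochains and near covers}\label{s:corr}

By faithfulness, a matching determines its group element. Thus every near cover
has a cochain $\phi(u,v)=g_{uv}$, and the distance between two near covers is
the distance between their cochains.

Conversely, every cochain $\phi$ arises from a largest near cover $Y_\phi$. Its
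simplices are all the cliques of the graph formed by the matchings that project
to simplices of $X$. Any near cover $Y$ with cochain $\phi$ is a subcomplex of
$Y_\phi$, and so $m(Y)\ge m(Y_\phi)$. For a cocycle $\phi$, this is the
classical construction of a covering space \cite{Surowski}.

\subsection{Cover-stability and cosystolic expansion}\label{s:res}

Let $\Fix_G(S)$ be the largest number of fixed points of an element $g\neq1$,
and put
\[
\alpha=1-\frac{\Fix_G(S)}{|S|}.
\]
So $\alpha$ is the smallest fraction of $S$ moved by a nonidentity element. The
next two results are Theorems 4 and 5 of the 2019 version of \cite{DM}.

\begin{theorem}\label{t:main}
For every $X$ and every faithful action of $G$ on $S$,
\[
\frac{2}{|S|}\,h_1(X;G)\ \le\ \alpha\,h_1(X;G)\ \le\ c(X;G,S)\ \le\ h_1(X;G).
\]
\end{theorem}

\begin{theorem}\label{t:near}
Every $\phi\in C^1(X;G)$ lies within distance
$m(Y_\phi)/\big(\alpha\,h_1(X;G)\big)$ of a cocycle.
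\end{theorem}

\noindent{\bf Remark:} Faithfulness is implicit in the statements of \cite{DM},
and it cannot be dropped. Without it $\alpha=0$, so the first inequality of
Theorem~\ref{t:main} is false, since $h_1(X;G)>0$. In that case
Theorem~\ref{t:main} applies to the image of $G$ in $\mathrm{Sym}(S)$, which has
the same near covers.

\subsection{An example: the spherical building}\label{s:ex}

The vertices of $A_3(\FF_q)$ are the subspaces of $\FF_q^4$ of dimensions $1$,
$2$ and $3$, which we call points, lines and planes. Its simplices are the sets
of vertices that are totally ordered by inclusion.

\begin{theorem}\label{t:sph}
For every prime power $q$ and every nontrivial group $G$,
\[
h_1\big(A_3(\FF_q);G\big)\ge\frac{3}{17}.
\]
\end{theorem}

Together with Theorems \ref{t:main} and \ref{t:near}, this gives the following.

\begin{corollary}
Let $G$ act faithfully on $S$. Then $c(A_3(\FF_q);G,S)\ge 3\alpha/17$, and every
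cochain $\phi$ on $A_3(\FF_q)$ lies within distance $17\,m(Y_\phi)/(3\alpha)$ of
a cocycle.
\end{corollary}

Theorems \ref{t:main} and \ref{t:near} are proved in Section~\ref{s:main}, and
Theorem~\ref{t:sph} in Section~\ref{s:sph}. The two sections are independent.

\section{Proof of Theorems \ref{t:main} and \ref{t:near}}\label{s:main}

Fix a cochain $\phi$. Let $u,v,w$ be the first three vertices of a random
ordered top face of $X$, let $s\in S$ be uniform and independent of them, and
put $g=d_1\phi(u,v,w)$.

Given $u$, the rest of the list is a random ordered top face of $\lk(X,u)$. So
definition \eqref{e:def} says that $m(Y_\phi)$ is the probability that no
triangle above $\{u,v,w\}$ contains $[u,s]$. Following the matchings from
$[u,s]$ through the fibers of $w$ and $v$ leads to $[u,gs]$, so such a triangle
exists exactly when $gs=s$. Thus
\[
m(Y_\phi)=\Pr[gs\ne s],\qquad\text{while}\qquad \|d_1\phi\|=\Pr[g\ne1].
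\]
The identity moves nothing, and every other element moves at least an $\alpha$
fraction of $S$. Hence
\begin{equation}\label{e:key}
\alpha\,\|d_1\phi\|\ \le\ m(Y_\phi)\ \le\ \|d_1\phi\|.
\end{equation}
Here $\alpha\ge 2/|S|$, because a nonidentity permutation moves at least two
elements. Theorem~\ref{t:near} follows, since
$\|d_1\phi\|\ge h_1(X;G)\,\|\phi\|_{\csy}$.

Among the near covers $Y$ with cochain $\phi$, the deficiency is least for
$Y_\phi$. So by \eqref{e:key}, the cochains of the members of $M_0$ are exactly
the cocycles. Every such $Y$ therefore has $\dist(Y,M_0)=\|\phi\|_{\csy}$, and
\[
c(X;G,S)=\min_{\phi\notin Z^1(X;G)}\frac{m(Y_\phi)}{\|\phi\|_{\csy}}.
\]
Dividing \eqref{e:key} by $\|\phi\|_{\csy}$ and minimizing proves
Theorem~\ref{t:main}. \qed

\medskip\noindent{\bf Remark:} Both bounds on $c(X;G,S)$ are attained. For a
free action, $\alpha=1$ and they coincide. If $X$ is a single triangle, then
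every non-cocycle has $\|d_1\phi\|=1$ and $\|\phi\|_{\csy}=1/3$, so
$h_1(X;G)=3$ and $c(X;G,S)=3\alpha$ for every faithful action.

\section{The $1$-Expansion of the Spherical Building}\label{s:sph}

{\bf Proof of Theorem \ref{t:sph}:}
Let $X=A_3(\FF_q)$, let $\phi\in C^1(X;G)$, and put $\eps=\|d_1\phi\|$. We will
define a function $\psi:X(0)\to G$. Call an edge $yz$ \emph{good} if
$\psi(y)\phi(y,z)=\psi(z)$, and \emph{bad} otherwise. On the good edges $\phi$
agrees with the cocycle $\psi(y)^{-1}\psi(z)$, so it suffices to make the bad
edges have weight at most $17\eps/3$.

Set $\phi(y,y)=1$. A chain of vertices $y_1\subseteq y_2\subseteq y_3$ with a
repetition then satisfies $d_1\phi(y_1,y_2,y_3)=1$ automatically. The group
$GL_4(\FF_q)$ is transitive on the triangles of $X$, so
\begin{equation}\label{e:sym}
\text{a random chain with a $GL_4(\FF_q)$-invariant law is unsatisfied with
probability $\le\eps$.}
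\end{equation}

\paragraph{Points and planes.}
Choose a line $\ell$. For a point $x$ and a plane $H$, the subspaces $P=\ell+x$
and $b=\ell\cap H$ are vertices of $X$, by counting dimensions. Define
\[
\psi(x)=\phi(\ell,P)\phi(P,x),\qquad \psi(H)=\phi(\ell,b)\phi(b,H).
\]
Suppose that $x\subset H$, and put $K=b+x$. Consider the five chains
\[
b\subseteq\ell\subseteq P,\qquad\qquad
y\subseteq K\subseteq Q\quad(y=x,b;\ \ Q=P,H).
\]
Assume that they are all satisfied. By the last four, for both $y=x$ and $y=b$,
\[
\phi(P,y)\phi(y,H)=\phi(P,K)\phi(K,y)\phi(y,K)\phi(K,H)=\phi(P,K)\phi(K,H).
\]
So $\phi(P,x)\phi(x,H)=\phi(P,b)\phi(b,H)$, and the first chain gives
\[
\psi(x)\phi(x,H)=\phi(\ell,P)\phi(P,b)\phi(b,H)=\phi(\ell,b)\phi(b,H)=\psi(H).
\]
That is, the edge $xH$ is good.

Now let $x\subset L\subset H$ be a uniformly random triangle. If $\ell$ is
uniform and independent of it, then \eqref{e:sym} applies to each of the five
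chains. We may therefore fix a line $\ell$ for which
\[
\Pr[xH\text{ is bad}]\le5\eps .
\]

\paragraph{Lines.}
Let each neighbor $y$ of a line $L$ vote for the value $\psi(y)\phi(y,L)$. If
$xH$ is good and the triangle $x\subset L\subset H$ is satisfied, then $x$ and
$H$ cast the same vote. Hence their votes differ with probability at most
$6\eps$.

Given $L$, the point $x$ and the plane $H$ are independent. Let $p_g$ and $p'_g$
be their respective probabilities of voting for $g$, put $r_g=(p_g+p'_g)/2$, and
let $\psi(L)$ be an element that maximizes $r_g$. Then
\[
\Pr[\text{the votes agree}\mid L]=\sum_g p_gp'_g\le\sum_g r_g^2\le r_{\psi(L)}.
\]
An edge $yL$ is bad exactly when $y$ does not vote for $\psi(L)$. Therefore
\[
\Pr[xL\text{ is bad}]+\Pr[LH\text{ is bad}]
=2\,\mathbb{E}\big[1-r_{\psi(L)}\big]\le 12\eps .
\]
The weight of the bad edges is the average of the probabilities that $xH$, $xL$
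and $LH$ are bad. It is thus at most $(5\eps+12\eps)/3=17\eps/3$. \qed

\end{document}
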